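\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\ray}{\boldsymbol{\eta}}
\newcommand{\mR}{\boldsymbol{\mathcal{R}}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mG}{\boldsymbol{\Gamma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pin}{\psi_{\rm in}}
\newcommand{\tp}{\intercal}

\begin{document}

\title[Sharp caustic avoidance for arbitrary finite sources]{Sharp caustic avoidance for arbitrary finite sources in gravitational optics}
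\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covariant Gaussian beams are known to keep a non-zero cross-section at the caustics of a thin null bundle. We extend caustic avoidance, in integrated form, to every source of finite power, whatever its profile and coherence, and we make it quantitative. The intensity integrated along any ray is at most the power times a constant that depends only on the number of conjugate points. The size of the curvature and the length of the path do not enter. A similar bound holds for the integrated inverse cross-section. For Gaussian beams we find the best constant for every number of caustics. For general sources we find the best constant for every number of conjugate-point-free segments, and we show that no further restriction on the cross-section exists. Among smooth, rapidly decaying sources, the cross-section bound is attained only by round Gaussian beams, on rays free of Weyl focusing. These results extend the sharp two-dimensional Strichartz inequality to all time-dependent anisotropic quadratic potentials. We apply them to luminosity distances and to the Barriola--Vilenkin monopole.
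\end{abstract}

\vspace{2pc}
\noindent{\it Keywords}: gravitational optics, caustics, Gaussian beams, luminosity distance, Strichartz inequality.

\section{Introduction}

In geometric optics, the intensity received from a point source is inversely proportional to the determinant of the Jacobi matrix \cite{Perlick}. It diverges at every caustic, and so does its integral along the ray. Caustics are expected to be abundant on our past light cone \cite{Ellis}. It is therefore natural to ask how strongly a spacetime can focus the light of a real source.

Uzun \cite{Uzun24} assigned a wave function to a thin null bundle, building on the phase space formulation of \cite{Uzun18}. In that framework a finite source with a Gaussian profile emits a covariant Gaussian beam, whose cross-section does not vanish in any spacetime. This leaves two questions open. The first is how small the cross-section can become, and for how long. The second is what happens when the source is not Gaussian or not coherent.

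Here we answer both questions with inequalities that hold in every spacetime and for every source of finite power. They limit the total amount of focusing along a ray in terms of its conjugate points alone.

The rest of this section sets up the problem, reviews earlier work and states the results. Section \ref{sec:prelim} collects the standard facts that we use. Arbitrary sources are treated in Section \ref{sec:general} and Gaussian beams in Section \ref{sec:gauss}. Section \ref{sec:dist} gives the application to distances, with an example, and we conclude in Section \ref{sec:concl}. Two longer proofs are given in \ref{app:two} and \ref{app:rigid}.

\subsection{The paraxial wave equation of a null bundle}

Consider a null geodesic with affine parameter $v\in[0,L]$ in a smooth four-dimensional spacetime, with the source at $v=0$. Let $\bx\in\mathbb{R}^2$ be the position on the screen in a Sachs basis. The \emph{rays} of the bundle are the real solutions of
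\begin{equation}\label{eq:jacobi}
\ddot{\ray}=\mR(v)\,\ray ,
\end{equation}
where $\mR$ is the real symmetric optical tidal matrix. It is a multiple of the identity $\mI$ exactly where the Weyl scalar $\Psi_0$ vanishes. The wave function of the bundle obeys \cite{Uzun24}
\begin{equation}\label{eq:paraxial}
i\,\partial_v\psi=-\tfrac12\nabla^2\psi-\tfrac12\,\bx^\tp\mR(v)\bx\;\psi .
\end{equation}
If the tangent of the geodesic is the physical wave vector, then $dv=\lambda\,d\ell/2\pi$, with $\lambda$ the local wavelength and $\ell$ the proper length.

We describe a source by its coherent modes. These are finitely or countably many solutions $\psi_j$ of (\ref{eq:paraxial}), mutually orthogonal in $L^2(\mathbb{R}^2)$, whose intensities add. The intensity, the power and the purity are
\begin{equation}
I=\sum_j|\psi_j|^2,\qquad \cP=\sum_j\|\psi_j\|^2,\qquad p=\cP^{-2}\sum_j\|\psi_j\|^4\le1 .
\end{equation}
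Our only assumption is $0<\cP<\infty$. A coherent source has one mode, so $p=1$, and we denote its initial profile by $\pin$. The cross-section of the beam is its effective area,
\begin{equation}\label{eq:area}
\cX(v)=\frac{\cP^2}{\int I(v,\bx)^2\,d^2\bx}.
\end{equation}
For a uniformly lit spot this is the area of the spot. For the beams of \cite{Uzun24} it is the cross-section used there, up to a constant factor; see (\ref{eq:uzunarea}).

The geometry enters through two integers:
\begin{itemize}
\item[(i)] $N$ is the number of \emph{caustics}, that is, of points of $(0,L)$ conjugate to $0$, counted with multiplicity.
\item[(ii)] We call $[s,t]$ a \emph{cell} if no point of $(s,t)$ is conjugate to $s$. Then $n$ is the least number of cells into which $[0,L]$ can be divided.
\end{itemize}

\subsection{Work in the literature: Gaussian beams and Strichartz estimates}

The regularity of Gaussian beams at caustics is a standard tool for constructing high frequency waves; see \cite{Sbierski} and, for Maxwell's equations in media, \cite{COS}. Harte and Drivas \cite{Harte} used Penrose limits to follow the singularities of Green functions through conjugate points. These works, like \cite{Uzun24}, describe propagation in a given geometry. They do not aim at bounds that are uniform over all geometries.

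The closest quantitative results come from harmonic analysis. For $\mR=0$ and a coherent source,
\begin{equation}\label{eq:free}
\int_{\mathbb{R}}\int_{\mathbb{R}^2}|\psi|^4\,d^2\bx\,dv\le\tfrac12\|\pin\|^4 .
\end{equation}
This sharp Strichartz inequality and its Gaussian maximizers are due to Ozawa and Tsutsumi \cite{OT}, Foschi \cite{Foschi}, and Hundertmark and Zharnitsky \cite{HZ}. See \cite{GNO} for recent work on other exponents. When $\mR$ is a multiple of the identity, a lens transformation reduces (\ref{eq:paraxial}) to the free equation \cite{Carles}, and (\ref{eq:free}) carries over to each cell. Isotropic time-dependent coefficients are also studied in \cite{Kawamoto,FR}.

Weyl curvature destroys this reduction, since the two screen directions focus differently and the principal axes may rotate. For general $\mR$, the usual Strichartz estimates are obtained by adding contributions from short intervals whose length is set by $\sup\|\mR\|$ \cite{Carles}. Their constants grow with the curvature and with $L$. We know of no earlier bound for general $\mR$ that is independent of both, nor of a sharp one.

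\subsection{Scope of the current work: Results and limitations}

Define
\begin{equation}\label{eq:constants}
c=\min\Big\{n,\ \Big\lceil\tfrac23(N+1)\Big\rceil\Big\},\qquad
g_N=\Big\lfloor\tfrac14(N+2)^2\Big\rfloor^{1/2}.
\end{equation}

\begin{theorem}\label{th:main}
In every spacetime, for every source and every ray $\ray$,
\begin{align}
\int_0^L I\big(v,\ray(v)\big)\,dv&\le c\,\cP,\label{eq:mainI}\\
\int_0^L\frac{dv}{\cX(v)}&\le\frac{c\,(1+p)}{4}.\label{eq:mainX}
\end{align}
If $N=0$, the constant $c=1$ in (\ref{eq:mainI}) is the best possible one in each individual spacetime.
\end{theorem}

For rough sources, the restriction of $\psi_j$ to a ray is understood as a limit in $L^2(0,L)$ of smooth approximations. The proof shows that this limit exists.

\begin{theorem}\label{th:equal}
Consider a coherent source with $\pin$ in the Schwartz class. Then $\int_0^L dv/\cX=n/2$ if and only if the following three conditions hold:
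\begin{itemize}
\item[(i)] $\Psi_0=0$ on $[0,L]$;
\item[(ii)] $L$ is conjugate to $0$;
\item[(iii)] $\pin=\exp(iz|\bx|^2/2+\mathbf{b}^\tp\bx+b_0)$, with ${\rm Im}\,z>0$, $\mathbf{b}\in\mathbb{C}^2$ and $b_0\in\mathbb{C}$.
\end{itemize}
Likewise, $\int_0^L I(v,\mathbf{0})\,dv=n\cP$ if and only if (i) and (ii) hold and $\pin$ is rotationally symmetric.
\end{theorem}

\begin{theorem}\label{th:gauss}
For Gaussian beams, including astigmatic ones, (\ref{eq:mainI}) and (\ref{eq:mainX}) hold with $g_N$ in place of $c$.
\end{theorem}

\begin{theorem}\label{th:converse}
Let $\cX$ be a smooth positive function on $[0,L]$.
\begin{itemize}
\item[(i)] It is the cross-section of a beam in some spacetime, along a geodesic made of at most $n$ cells, if and only if $\int_0^L dv/\cX\le n/2$.
\item[(ii)] It is the cross-section of a Gaussian beam in some spacetime, along a geodesic with at most $N$ caustics, if and only if $\int_0^L dv/\cX\le g_N/2$.
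\end{itemize}
\end{theorem}

Two limitations should be kept in mind.
\begin{itemize}
\item[(i)] As in \cite{Uzun24}, all statements concern the paraxial equation (\ref{eq:paraxial}). We do not estimate its error relative to Maxwell's equations.
\item[(ii)] For general sources, the best constant as a function of $N$ alone lies between $g_N$ and $\lceil2(N+1)/3\rceil$. These numbers agree for $N=0$ and $N=2$. For other $N$ their ratio is at most $\sqrt2$, and we do not determine the exact value.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We recall the facts about rays in Section \ref{sec:rays} and those about wave functions in Section \ref{sec:prop}.

\subsection{The transfer matrix and conjugate points}\label{sec:rays}

Let $\mA$ and $\mB$ be the matrix solutions of (\ref{eq:jacobi}) with $\mA(0)=\dot{\mB}(0)=\mI$ and $\dot{\mA}(0)=\mB(0)=0$. Put $\mC=\dot{\mA}$ and $\mD=\dot{\mB}$. These blocks form a symplectic matrix \cite{Uzun18}. In particular,
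\begin{equation}\label{eq:sympl}
\mA\mB^\tp=\mB\mA^\tp,\qquad \mB^\tp\mD=\mD^\tp\mB,\qquad \mD\mA^\tp-\mC\mB^\tp=\mI .
\end{equation}

Two points $s<t$ are conjugate with multiplicity $k>0$ if the rays vanishing at both form a space of dimension $k$. The caustics are thus the zeros of $\det\mB$ in $(0,L)$. Let $m(s,t)$ count the points of $(s,t]$ conjugate to $s$, with multiplicity.

By the Morse index theorem \cite{Milnor}, $m(s,t)$ is the largest dimension of a space of piecewise smooth fields, vanishing at $s$ and $t$, on which $\int_s^t(|\dot{\ray}|^2+\ray^\tp\mR\ray)\,dv\le0$. Extending such fields by zero gives
\begin{equation}\label{eq:morse}
m(s,t)+m(t,t')\le m(s,t'),\qquad s\le t\le t' .
\end{equation}
Since $\mR$ is bounded, all sufficiently short intervals are cells.

\subsection{The propagator}\label{sec:prop}

The propagator of (\ref{eq:paraxial}) is a metaplectic operator. It is unitary, preserves the Schwartz class and commutes with $\bx\to-\bx$ \cite{Folland}. If $[0,L]$ is a cell, then $\det\mB>0$ on $(0,L)$, and the Collins kernel \cite{Collins,Uzun24} gives
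\begin{equation}\label{eq:collins}
\psi(v,\mathbf{0})=\frac{1}{2\pi i\sqrt{\det\mB}}\int e^{-i\bx^\tp\mM\bx/2}\,\pin(\bx)\,d^2\bx,
\qquad \mM:=-\mB^{-1}\mA .
\end{equation}
By (\ref{eq:sympl}), $\mM$ is symmetric and
\begin{equation}\label{eq:Mdot}
\dot{\mM}=\mB^{-1}\big(\mD\mB^{-1}\mA-\mC\big)=(\mB^\tp\mB)^{-1}>0 .
\end{equation}

If $\psi$ solves (\ref{eq:paraxial}) and $\ray$ is a ray, direct substitution shows that
\begin{equation}
e^{-i\dot{\ray}^\tp(\bx+\ray/2)}\,\psi(v,\bx+\ray)
\end{equation}
is also a solution, with the same norm. It therefore suffices to prove (\ref{eq:mainI}) on the central ray. Since intensities add, it also suffices to treat one mode. We define, on Schwartz functions,
\begin{equation}
(\cT\pin)(v)=\psi(v,\mathbf{0}) .
\end{equation}
Then (\ref{eq:mainI}) is the statement that $\cT:L^2(\mathbb{R}^2)\to L^2(0,L)$ satisfies $\|\cT\|^2\le c$.

\section{Arbitrary finite sources}\label{sec:general}

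In this section we prove Theorems \ref{th:main} and \ref{th:equal}. We begin with an exact identity on a single cell and then pass through the caustics.

\subsection{An identity in which the curvature cancels}

\begin{lemma}\label{lem:cell}
If $[0,L]$ is a cell, then $\|\cT\|=1$, and every $f\in L^2(0,L)$ satisfies
\begin{equation}\label{eq:identity}
\|\cT^*f\|^2+\|\cT^*\bar f\|^2=\|f\|^2 .
\end{equation}
\end{lemma}

The proof uses Plancherel's theorem in the energy variable, a device familiar from smoothing estimates for the free equation \cite{KPV,Simon}. Here each direction on the screen is given its own evolution parameter.

Let $f$ have compact support in $(0,L)$. Put $\mathbf{e}_\varphi=(\cos\varphi,\sin\varphi)^\tp$ and
\begin{equation}\label{eq:u}
u_\varphi(v)=\mathbf{e}_\varphi^\tp\mM(v)\,\mathbf{e}_\varphi .
\end{equation}
By (\ref{eq:Mdot}), $\dot u_\varphi>0$. We can thus define a function $h_\varphi$ on the real line by
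\begin{equation}
h_\varphi\big(u_\varphi(v)\big)=\frac{f(v)}{\dot u_\varphi(v)\sqrt{\det\mB(v)}},
\end{equation}
with $h_\varphi=0$ outside the range of $u_\varphi$. Write $\bx=\sqrt{2E}\,\mathbf{e}_\varphi$, so that $d^2\bx=dE\,d\varphi$. The adjoint of (\ref{eq:collins}) is then
\begin{equation}\label{eq:adjoint}
(\cT^*f)(\bx)=\frac{i}{2\pi}\int_0^L\frac{f(v)\,e^{iEu_\varphi(v)}}{\sqrt{\det\mB}}\,dv=\frac{i}{2\pi}\,\hat h_\varphi(E),
\end{equation}
where $\hat h(E)=\int h(u)e^{iEu}du$. Hence
\begin{equation}
\|\cT^*f\|^2=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^\infty|\hat h_\varphi(E)|^2\,dE\,d\varphi .
\end{equation}
Replacing $f$ by $\bar f$ gives the same integral over $E<0$. We add the two and apply Plancherel's theorem:
\begin{equation}
\|\cT^*f\|^2+\|\cT^*\bar f\|^2
=\int_0^L\frac{|f|^2}{\det\mB}\left[\frac{1}{2\pi}\int_0^{2\pi}\frac{d\varphi}{\mathbf{e}_\varphi^\tp\dot{\mM}\,\mathbf{e}_\varphi}\right]dv .
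\end{equation}
The bracket equals $(\det\dot{\mM})^{-1/2}$, which is $\det\mB$ by (\ref{eq:Mdot}). This proves (\ref{eq:identity}) for a dense set of $f$. It follows that $\|\cT\|\le1$ and that the identity holds for all $f$.

To see that $\|\cT\|=1$, take $f=f_0e^{-i\Lambda v}$, with $0\ne f_0\in C_c^\infty(0,L)$ and $\Lambda>0$. For $E<0$, the phase $Eu_\varphi-\Lambda v$ in (\ref{eq:adjoint}) has derivative $-(|E|\dot u_\varphi+\Lambda)$. One integration by parts gives $\hat h_\varphi(E)=O\big((|E|+\Lambda)^{-1}\big)$, uniformly in $\varphi$. Thus $\|\cT^*\bar f\|^2=O(1/\Lambda)$, and $\|\cT^*f\|/\|f\|\to1$ as $\Lambda\to\infty$. This proves the lemma and the last claim of Theorem \ref{th:main}.

\subsection{Passing through the caustics}

By unitarity, Lemma \ref{lem:cell} applies to a cell with any starting point. Adding the contributions of $n$ cells gives $\|\cT\|^2\le n$.

In an astigmatic spacetime each simple caustic may require a new cell, so that $n=N+1$. The next lemma, proved in \ref{app:two}, improves on this count.

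\begin{lemma}\label{lem:two}
If $N\le2$ and $f\ge0$, then $\|\cT^*f\|^2\le\frac12\|f\|^2$.
\end{lemma}

Any $f$ can be written as $f_1-f_2+i(f_3-f_4)$ with $f_k\ge0$ and $\sum_k\|f_k\|^2=\|f\|^2$. For $N\le2$ we obtain
\begin{equation}
\|\cT^*f\|\le\frac{1}{\sqrt2}\sum_{k=1}^4\|f_k\|\le\sqrt2\,\|f\| ,
\end{equation}
so that $\|\cT\|^2\le2$.

For general $N$, put $v_0=0$. Let $v_{k+1}$ be the first $t<L$ with $m(v_k,t)\ge3$, as long as such a point exists. By (\ref{eq:morse}) the process stops at some $v_j$ with $3j\le N$. Each of the $j$ completed intervals contains at most two points conjugate to its start in its interior, so it contributes at most $2$ to $\|\cT\|^2$. For the last interval $[v_j,L]$ there are two cases.
\begin{itemize}
\item[(i)] If it is a cell, then $\|\cT\|^2\le2j+1$.
\item[(ii)] Otherwise it contributes at most $2$, and (\ref{eq:morse}) gives $N\ge3j+1$. Then $\|\cT\|^2\le2j+2$.
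\end{itemize}
In both cases $\|\cT\|^2\le\lceil2(N+1)/3\rceil$. This proves (\ref{eq:mainI}).

\subsection{From the intensity to the cross-section}\label{sec:pairs}

Following the idea of \cite{HZ}, we regard a product of two solutions as one solution in twice as many variables. For Schwartz solutions $\psi_j$ and $\psi_k$, put
\begin{equation}\label{eq:Xi}
\Xi(v,\mathbf{x},\mathbf{y})=\psi_j\Big(v,\frac{\mathbf{x}+\mathbf{y}}{\sqrt2}\Big)\,\psi_k\Big(v,\frac{\mathbf{x}-\mathbf{y}}{\sqrt2}\Big).
\end{equation}
This rotation of variables preserves the sum of the two Laplacians and the sum of the two quadratic potentials. Hence $\Xi$ evolves by the propagator of (\ref{eq:paraxial}) in $\mathbf{x}$ and in $\mathbf{y}$ separately. Moreover,
\begin{equation}
\int|\psi_j\psi_k|^2\,d^2\bx=\frac12\int|\Xi(v,\mathbf{x},\mathbf{0})|^2\,d^2\mathbf{x}.
\end{equation}

The evolution in $\mathbf{x}$ is unitary and drops out of the right-hand side. The part of $\Xi$ that is odd in $\mathbf{y}$ stays odd and drops out as well. Let $\Xi_+$ be the even part at $v=0$. Then
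\begin{align}
\int_0^L\!\!\int|\psi_j\psi_k|^2\,d^2\bx\,dv
&=\frac12\int\big\|\cT\,\Xi_+(\mathbf{x},\cdot)\big\|^2\,d^2\mathbf{x}\nonumber\\
&\le\frac c2\|\Xi_+\|^2=\frac c4\Big(\|\psi_j\|^2\|\psi_k\|^2+|\langle\psi_j,\psi_k\rangle|^2\Big).\label{eq:bilinear}
\end{align}
The bound extends to all $L^2$ data by Fatou's lemma. Summing over the orthogonal modes gives $\int\!\!\int I^2\le c\,\cP^2(1+p)/4$. This is (\ref{eq:mainX}), and Theorem \ref{th:main} is proved.

\subsection{The cases of equality}

The main step towards Theorem \ref{th:equal} is the following lemma, proved in \ref{app:rigid}.

\begin{lemma}\label{lem:rigid}
Let $[0,L]$ be a cell. If $\|\cT\pin\|=\|\pin\|$ for a non-zero Schwartz function $\pin$, then $\mB(L)=0$ and $\Psi_0=0$ on $[0,L]$.
\end{lemma}

On a cell with these two properties, $\mB=b\,\mI$ and $\mM=u\,\mI$. Here $\dot u=b^{-2}$ and $b$ has simple zeros at both ends, so $u$ maps $(0,L)$ onto $\mathbb{R}$. Plancherel's theorem applied to (\ref{eq:collins}) shows that $\|\cT\pin\|$ is the norm of the angular average of $\pin$. Equality therefore holds exactly for rotationally symmetric $\pin$.

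Now divide a general $[0,L]$ into $n$ cells. The equality $\int I(v,\mathbf{0})\,dv=n\cP$ forces equality on each cell. By Lemma \ref{lem:rigid}, conditions (i) and (ii) of Theorem \ref{th:equal} hold, and $\pin$ is rotationally symmetric. Conversely, under these conditions the symmetry is preserved. Each interval between successive zeros of $b$ is a cell and contributes $\cP$. Their number is at least $n$ by definition and at most $n$ by (\ref{eq:mainI}). This proves the second statement of the theorem.

Next suppose that $\int dv/\cX=n/2$. We use (\ref{eq:bilinear}) with $\psi_j=\psi_k=\psi$. For almost every $\mathbf{x}$, the Schwartz function $\Xi(0,\mathbf{x},\cdot)$ attains the equality just discussed. So (i) and (ii) hold. By continuity, $\pin(\mathbf{x}+\mathbf{y})\pin(\mathbf{x}-\mathbf{y})$ is rotationally symmetric in $\mathbf{y}$ for every $\mathbf{x}$.

This is the functional equation of the free case \cite{Foschi,HZ}. Expanding it to second order in $\mathbf{y}$ shows that the Hessian of $\ln\pin$ is a multiple of $\mI$ wherever $\pin\neq0$. By the symmetry of third derivatives, this multiple is locally constant. Thus $\pin$ has the form (iii) on a connected component of $\{\pin\ne0\}$. Such a function does not vanish on the boundary of the component, so the component is the whole plane.

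Conversely, (iii) makes $\Xi(0,\mathbf{x},\cdot)$ rotationally symmetric. Together with (i) and (ii), this gives $\int dv/\cX=n/2$. Theorem \ref{th:equal} is proved.

\section{Gaussian beams}\label{sec:gauss}

We now find the best constant for Gaussian beams and show that it is the only constraint on their cross-section. The tool is a pair of phases that count the caustics.

\subsection{The two Gouy phases}\label{sec:gouy}

Let $\mQ$ be a complex matrix solution of (\ref{eq:jacobi}), normalized as in \cite{Hagedorn} by
\begin{equation}\label{eq:wronski}
\mQ^\tp\dot{\mQ}-\dot{\mQ}^\tp\mQ=0,\qquad \mQ^\dagger\dot{\mQ}-\dot{\mQ}^\dagger\mQ=2i\mI .
\end{equation}
Both expressions are conserved. They imply that $\mQ$ is invertible, that $\mG=\dot{\mQ}\mQ^{-1}$ is symmetric, and that ${\rm Im}\,\mG=(\mQ\mQ^\dagger)^{-1}$. Any symmetric $\mG(0)$ with positive imaginary part is obtained by choosing $\mQ(0)=({\rm Im}\,\mG(0))^{-1/2}$. The general Gaussian beam along the central ray is
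\begin{equation}
\psi=\sqrt{\cP/\pi}\;(\det\mQ)^{-1/2}\exp\big(\tfrac i2\bx^\tp\mG\bx\big).
\end{equation}
Its cross-section and intensity satisfy
\begin{equation}\label{eq:gaussarea}
\cX=2\pi|\det\mQ|,\qquad I(v,\bx)\le I(v,\mathbf{0})=2\cP/\cX .
\end{equation}
The beam of \cite{Uzun24}, with waist $W_0$, has $\mQ=W_0\mA+i\mB/W_0$ and
\begin{equation}\label{eq:uzunarea}
\cX=\frac{2\pi}{W_0^2}\det\big(W_0^4\mA\mA^\tp+\mB\mB^\tp\big)^{1/2}.
\end{equation}

We count conjugate points by the eigenvalues of a unitary matrix, as in symplectic Sturm theory \cite{Arnold}. Since $\mQ\mQ^\dagger$ is real, $\mZ=\bar{\mQ}^{-1}\mQ$ is unitary and symmetric. It obeys
\begin{equation}\label{eq:Zdot}
\mZ^{-1}\dot{\mZ}=\mQ^{-1}(\mG-\bar{\mG})\mQ=2i(\mQ^\dagger\mQ)^{-1}.
\end{equation}
Let $y_1,y_2>0$ be the eigenvalues of $(\mQ^\dagger\mQ)^{-1}$. Fix $s$, and let $\alpha(s,t)$ be the continuous increment of $\arg\det\mQ$ from $s$ to $t$. The trace of (\ref{eq:Zdot}) gives $\partial_t\alpha=y_1+y_2$.

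The matrix $e^{-i\alpha}\mZ(s)^{-1}\mZ(t)$ lies in ${\rm SU}(2)$, which we identify with the unit three-sphere. By (\ref{eq:Zdot}) it moves with speed $|y_1-y_2|$. Its eigenvalues are $e^{\pm i\chi}$, where $\chi(s,t)\in[0,\pi]$ is its distance from the identity. Hence $\chi$ is Lipschitz, with $|\partial_t\chi|\le|y_1-y_2|$.

We define the two Gouy phases by $\theta_\pm=(\alpha\pm\chi)/2$. They are continuous in $(s,t)$ and vanish at $t=s$. The eigenvalues of $\mZ(s)^{-1}\mZ(t)$ are $e^{2i\theta_\pm}$, and for almost every $t$,
\begin{equation}\label{eq:rates}
\partial_t\theta_\pm\ge\min(y_1,y_2)>0,\qquad
\partial_t\theta_+\,\partial_t\theta_-\ge y_1y_2=|\det\mQ|^{-2}.
\end{equation}

The complex solutions of (\ref{eq:jacobi}) that vanish at $s$ are $\bar{\mQ}(t)[\mZ(t)-\mZ(s)]\mathbf{a}$, with $\mathbf{a}\in\mathbb{C}^2$. So the multiplicity of $t$ as a point conjugate to $s$ is the number of phases $\theta_\pm$ lying in $\pi\mathbb{Z}$. Since both phases increase,
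\begin{equation}\label{eq:count}
m(s,t)=\lfloor\theta_+/\pi\rfloor+\lfloor\theta_-/\pi\rfloor .
\end{equation}

\subsection{The optimal bound}

Take $s=0$ and put $a_\pm=\lceil\theta_\pm(0,L)/\pi\rceil$. Letting $t\uparrow L$ in (\ref{eq:count}) gives $a_++a_-=N+2$. By (\ref{eq:rates}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gaussbound}
\int_0^L\frac{dv}{|\det\mQ|}\le\sqrt{\theta_+(0,L)\,\theta_-(0,L)}\le\pi\sqrt{a_+a_-}\le\pi g_N .
\end{equation}
With (\ref{eq:gaussarea}), this proves Theorem \ref{th:gauss}.

\subsection{Every admissible cross-section occurs}

The conditions of Theorem \ref{th:converse} are necessary by Theorems \ref{th:main} and \ref{th:gauss}. For sufficiency we solve the Ermakov--Pinney equation for the potential, as is done in the design of harmonic traps \cite{Chen}.

Let $a_1,a_2$ be positive integers and suppose that $\int_0^L dv/\cX\le\sqrt{a_1a_2}/2$. For $j=1,2$, define
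\begin{equation}
W_j^2=\frac{\sqrt{a_1a_2}}{a_j}\,\frac{\cX}{2\pi},\qquad
\theta_j(v)=\int_0^v\frac{dv'}{W_j^2},\qquad
\mR={\rm diag}\Big(\frac{\ddot W_j}{W_j}-\frac{1}{W_j^4}\Big).
\end{equation}
This $\mR$ is the tidal matrix along the geodesic $U=0$, $\bx=\mathbf{0}$ of the plane wave
\begin{equation}
ds^2=2\,dU\,dv+\bx^\tp\mR(v)\bx\;dv^2+d\bx^\tp d\bx .
\end{equation}
The matrix $\mQ={\rm diag}(W_je^{i\theta_j})$ satisfies (\ref{eq:jacobi}) and (\ref{eq:wronski}), and $2\pi|\det\mQ|=\cX$. Furthermore,
\begin{equation}
\mB={\rm diag}\big(W_j(0)\,W_j\sin\theta_j\big),\qquad \theta_j(L)\le\pi a_j .
\end{equation}

There are thus at most $a_1+a_2-2$ caustics. The choice $a_1=\lceil N/2\rceil+1$, $a_2=\lfloor N/2\rfloor+1$ proves part (ii). If $a_1=a_2=n$, then $\theta_1=\theta_2$, and the points where this phase lies in $\pi\mathbb{Z}$ divide $[0,L]$ into at most $n$ cells. This proves part (i).

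We draw two consequences.
\begin{itemize}
\item[(i)] The constants $n$ and $g_N$ are attained in both (\ref{eq:mainI}) and (\ref{eq:mainX}). One may take $\cX$ constant. Then $\mR$ is negative definite and the null energy condition holds.
\item[(ii)] A smooth positive function can dip arbitrarily close to zero while $\int dv/\cX$ stays small. So even for $N=0$, and for a given source, there is no positive pointwise lower bound on $\cX$ valid in all spacetimes.
\end{itemize}

\section{Cosmological distances}\label{sec:dist}

\subsection{A bound on the luminosity distance}

Let $\omega_s$ be the emitted frequency, and let $\tilde I$ be the sum of the squared moduli of the unitary Fourier transforms of the initial modes. Assume that $\tilde I$ is square integrable. In analogy with (\ref{eq:area}), define the solid angle of emission and the (corrected) luminosity distance by
\begin{equation}
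\Omega_s=\frac{\cP^2}{\omega_s^2\int\tilde I^2},\qquad D_L^2=\frac{\cX}{\Omega_s}.
\end{equation}
A Gaussian source of waist $W_0$ has $\Omega_s=2\pi/(\omega_sW_0)^2$. By (\ref{eq:uzunarea}), $D_L$ is then exactly the distance of \cite{Uzun24}, namely $\omega_s\det(W_0^4\mA\mA^\tp+\mB\mB^\tp)^{1/4}$.

Theorem \ref{th:main} and Jensen's inequality give
\begin{equation}\label{eq:DL}
\int_0^L\frac{dv}{D_L^2}\le\frac{c\,(1+p)\,\Omega_s}{4},\qquad
\frac1L\int_0^L\ln D_L^2\,dv\ge\ln\frac{4L}{c\,(1+p)\,\Omega_s}.
\end{equation}
For Gaussian beams, $c$ may be replaced by $g_N$. The second inequality is a lower bound on the distance modulus averaged along the path. This bound decreases only logarithmically with the number of caustics, however strong the lenses are.

\subsection{An example: The global monopole}

Consider the Barriola--Vilenkin metric \cite{BV},
\begin{equation}
ds^2=-dt^2+dr^2+\kappa^2r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2).
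\end{equation}
Take a ray of unit frequency that starts at $r=r_0$, at an angle $\Theta\in(0,\pi)$ to the outward radial direction. The matrices $\mA$ and $\mB$ were computed in \cite{Uzun24}. They are diagonal, with $A_{22}=1$, $B_{22}=v$ and
\begin{equation}
B_{11}=\frac{\kappa\,r(v)}{\sin\Theta}\sin\phi(v),\qquad
\kappa\,\phi(v)=\arctan\frac{v+r_0\cos\Theta}{r_0\sin\Theta}-\frac\pi2+\Theta .
\end{equation}
The angle $\phi$ increases from $0$ towards $\Theta/\kappa$. The entire half-line $v>0$ therefore carries $N=\lceil\Theta/(\pi\kappa)\rceil-1$ caustics.

For the value $\kappa=1/3.7$ used in \cite{Uzun24}, we have $N\le3$ in all these directions. Letting $L\to\infty$ in Theorem \ref{th:main}, every source satisfies
\begin{equation}
\int_0^\infty I(v,\mathbf{0})\,dv\le3\cP,\qquad \int_0^\infty\frac{dv}{\cX}\le\frac{3(1+p)}{4}.
\end{equation}

For the Gaussian beam of waist $W_0$, the matrix $\mQ$ is diagonal and $\arg Q_{jj}$ grows at the rate $|Q_{jj}|^{-2}$. The two arguments stay below $(N+1)\pi$ and $\pi/2$ respectively. The Cauchy--Schwarz inequality gives
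\begin{equation}
\int_0^\infty\frac{dv}{D_L^2}=\frac{1}{W_0^2}\int_0^\infty\frac{dv}{|Q_{11}Q_{22}|}\le\frac{\pi}{W_0^2}\sqrt{\frac{N+1}{2}}\le\frac{\sqrt2\,\pi}{W_0^2}.
\end{equation}
Hence, for any $d>0$, the part of the ray on which $D_L<d$ has affine length at most $\sqrt2\,\pi d^2/W_0^2$. This is uniform in $r_0$ and $\Theta$, although the tidal matrix is unbounded as the ray is aimed closer to the monopole.

\section{Conclusions}\label{sec:concl}

Within the paraxial theory of thin null bundles, every source of finite power avoids caustics in a quantitative sense. Its intensity is integrable along every ray, with a bound fixed by the power and the conjugate points. On a segment without conjugate points the best constant is the same in every spacetime, because the curvature cancels in (\ref{eq:identity}).

The corresponding bound on the cross-section is complete, since every smooth positive function that obeys it occurs in some spacetime. Gaussian beams keep a special role: among smooth, rapidly decaying sources, only the round ones attain the bound, and only in the absence of Weyl focusing.

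For Gaussian beams the best constant with $N$ caustics is $g_N$. We have shown that it is also the best constant for arbitrary sources when $N=0$ or $N=2$. Whether this holds for all $N$ remains open.

\appendix

\section{Segments with at most two caustics}\label{app:two}

Here we prove Lemma \ref{lem:two}. We use the bound $\|\cT\|^2\le n$ and the Gouy phases of Section \ref{sec:gouy}, neither of which depends on that lemma.

\medskip\noindent{\it (i) A regularized kernel.}
Take $\mQ=\mA+i\mB$. For $k\in\mathbb{N}_0^2$, let $\psi_{(k)}$ be the solution of (\ref{eq:paraxial}) whose initial value is the $k$-th orthonormal Hermite function. Their generating function is (cf.\ \cite{Hagedorn})
\begin{equation}
\sum_k\frac{\boldsymbol\zeta^k}{\sqrt{k!}}\,\psi_{(k)}
=\frac{\exp\big(\frac i2\bx^\tp\mG\bx+\sqrt2\,\boldsymbol\zeta^\tp\mQ^{-1}\bx-\frac12\boldsymbol\zeta^\tp\mZ^{-1}\boldsymbol\zeta\big)}{\sqrt{\pi}\,(\det\mQ)^{1/2}},
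\end{equation}
with the root continuous in $v$. Indeed, the right-hand side solves (\ref{eq:paraxial}) and reduces to the Hermite generating function at $v=0$.

We use the Gaussian overlap formula in Bargmann space \cite{Folland}. Let $\mZ_1,\mZ_2$ be symmetric and unitary, and write $e^{-\boldsymbol\zeta^\tp\mZ_j\boldsymbol\zeta/2}=\sum_k a_{j,k}\boldsymbol\zeta^k/\sqrt{k!}$. Then, for $0<r<1$,
\begin{equation}
\sum_k r^{|k|/2}a_{1,k}\,\bar a_{2,k}=\det(\mI-r\mZ_1\bar{\mZ}_2)^{-1/2}.
\end{equation}
For $s\le t$ this yields
\begin{align}
G_r(t,s)&:=\sum_k r^{|k|/2}\,\psi_{(k)}(t,\mathbf{0})\,\overline{\psi_{(k)}(s,\mathbf{0})}\nonumber\\
&=\frac{1}{\pi|\det\mQ(t)\det\mQ(s)|^{1/2}}\prod_\pm\frac{e^{-i\theta_\pm/2}}{(1-re^{-2i\theta_\pm})^{1/2}},
\end{align}
with principal roots. By Parseval's identity, $\langle\cT^*f,\cT^*g\rangle$ is the limit of $\int\!\!\int\bar f(t)\,G_r(t,s)\,g(s)\,ds\,dt$ as $r\uparrow1$.

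\medskip\noindent{\it (ii) The sign of its real part.}
The argument of $G_r$ is $-[\beta(\theta_+)+\beta(\theta_-)]/2$, where
\begin{equation}
\beta(\theta)=\theta+\arg(1-re^{-2i\theta}),\qquad
\beta'(\theta)=\frac{1-r^2}{|1-re^{-2i\theta}|^2}>0 .
\end{equation}
For every integer $j$ we have $\beta(j\pi-\theta)=j\pi-\beta(\theta)$. For $\theta\notin\pi\mathbb{Z}$, $\beta(\theta)$ tends to $\pi(\lfloor\theta/\pi\rfloor+\frac12)$ as $r\uparrow1$. On compact sets of non-conjugate pairs $s<t$, the kernel $G_r$ therefore converges uniformly. By (\ref{eq:count}), its limit has argument $-\pi[m(s,t)+1]/2$. This limit is purely imaginary when $m(s,t)$ is even.

Now let $(s,t)$ range over a compact subset of $\{0<s<t<L\}$. By (\ref{eq:morse}), $m(s,t)\le N\le2$. We cover this set by three compact parts, according to the value of $\alpha=\theta_++\theta_-$.
\begin{itemize}
\item[(a)] If $\alpha\le\pi$, both phases lie in $(0,\pi)$. The pair is not conjugate and $m=0$.
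\item[(b)] If $\pi\le\alpha\le3\pi$, the monotonicity and symmetry of $\beta$ give $\pi\le\beta(\theta_+)+\beta(\theta_-)\le3\pi$. Hence ${\rm Re}\,G_r\le0$ for every $r$.
\item[(c)] If $\alpha\ge3\pi$, a phase in $\pi\mathbb{Z}$ would give $m\ge3$. So the pair is not conjugate. Also $m>\alpha/\pi-2\ge1$, so $m=2$.
\end{itemize}
On parts (a) and (c), ${\rm Re}\,G_r\to0$ uniformly. We conclude that
\begin{equation}\label{eq:negative}
{\rm Re}\,\langle\cT^*f,\cT^*g\rangle\le0
\end{equation}
whenever $f,g\ge0$ are supported in disjoint compact subintervals of $(0,L)$.

\medskip\noindent{\it (iii) Summation.}
For real $f$ and $g$ supported in a common cell, polarization of (\ref{eq:identity}) gives
\begin{equation}\label{eq:polar}
{\rm Re}\,\langle\cT^*f,\cT^*g\rangle=\tfrac12\langle f,g\rangle .
\end{equation}
Let $f\ge0$ be supported in a compact subinterval of $(0,L)$. Divide this interval into consecutive pieces, so short that any two neighbours lie in a common cell, and let $f_j$ be the restrictions of $f$. We apply (\ref{eq:polar}) for $|j-k|\le1$ and (\ref{eq:negative}) otherwise:
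\begin{equation}
\|\cT^*f\|^2=\sum_{j,k}{\rm Re}\,\langle\cT^*f_j,\cT^*f_k\rangle\le\tfrac12\sum_j\|f_j\|^2=\tfrac12\|f\|^2 .
\end{equation}
Since $\cT$ is bounded, this extends to all non-negative $f\in L^2(0,L)$.

\section{Equality excludes Weyl focusing}\label{app:rigid}

Here we prove Lemma \ref{lem:rigid}. The aim is to show that the parameters $u_\varphi$ of (\ref{eq:u}) advance at the same rate in all directions.

The function $f=\cT\pin$ is smooth on $[0,L]$ and not identically zero. Since $\|\cT\|=1$, the hypothesis gives $\cT^*f=\pin$, and (\ref{eq:identity}) gives $\cT^*\bar f=0$. Thus, for almost every $\varphi$, the Fourier transform of $\bar h_\varphi\in L^2(\mathbb{R})$ vanishes for $E>0$. Pairing it with $e^{-iEw}$, we obtain
\begin{equation}\label{eq:cauchy}
\int_0^L\frac{\bar f(v)\,dv}{\sqrt{\det\mB(v)}\;\big(u_\varphi(v)-w\big)}=0,\qquad {\rm Im}\,w<0 .
\end{equation}
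As $v\to0$, we have $\mB/v\to\mI$ and $v\mM\to-\mI$. The integrand is therefore bounded near $v=0$, uniformly in $\varphi$.

\medskip\noindent{\it (i) The endpoint is a perfect focus.}
Suppose that $\mB(L)\ne0$. If $\mathbf{a}\neq\mathbf{0}$ lies in the kernel of $\mB(L)$, then $\mD(L)\mathbf{a}$ is non-zero, and by (\ref{eq:sympl}) it is orthogonal to the range of $\mB(L)$. So $\det\mB$ has at most a simple zero at $L$. By dominated convergence, (\ref{eq:cauchy}) holds for every $\varphi$.

Choose $\varphi$ so that $\mathbf{e}_\varphi=\mB(L)^\tp\mathbf{x}$ for some $\mathbf{x}$. Since $\|\mB^{-1}\|=O\big((L-v)^{-1}\big)$, the vector
\begin{equation}
(\mB^\tp)^{-1}\mathbf{e}_\varphi=\mathbf{x}+(\mB^\tp)^{-1}\big(\mB(L)-\mB\big)^\tp\mathbf{x}
\end{equation}
is bounded near $L$. Its squared length is $\dot u_\varphi$, so $u_\varphi$ is bounded above. The integral (\ref{eq:cauchy}) is then holomorphic in $w$ off a half-line, and so vanishes identically there. The Plemelj jump formula gives $f=0$, a contradiction.

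Hence $\mB(L)=0$, and $\mD(L)$ is invertible. Put $\rho=v(L-v)$. The functions $\rho\mM$, $\rho^2\dot{\mM}$ and $\rho/\sqrt{\det\mB}$ are smooth on $[0,L]$. By (\ref{eq:Mdot}), $\rho\mM$ is negative definite at $0$ and positive definite at $L$. Each $u_\varphi$ is thus a diffeomorphism from $(0,L)$ onto $\mathbb{R}$, and (\ref{eq:cauchy}) holds for all $\varphi$ by continuity.

\medskip\noindent{\it (ii) A family of holomorphic functions.}
Let $F$ be a primitive of $\bar f/\sqrt{\det\mB}$. It grows at most logarithmically at the endpoints. Define
\begin{equation}
H(\varphi,w)=\frac{1}{2\pi i}\int_0^L F\left[\frac{1}{u_\varphi-w}-\frac{1}{u_\varphi+i}\right]\dot u_\varphi\,dv .
\end{equation}
In the lower half-plane, an integration by parts and (\ref{eq:cauchy}) give $\partial_wH=0$. Since $H(\varphi,-i)=0$, the function vanishes there. By the Plemelj formula, its boundary values from above are
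\begin{equation}\label{eq:boundary}
H\big(\varphi,u_\varphi(v)\big)=F(v).
\end{equation}

We need two regularity properties. First, the integrand equals
\[
\frac{F\,(w+i)\,\rho^2\dot u_\varphi}{(\rho u_\varphi-\rho w)(\rho u_\varphi+i\rho)},
\]
and for ${\rm Im}\,w>0$ the denominator has no zero on $[0,L]$. So $H$ is holomorphic in $w$ and jointly real analytic there. Second, $H$ is jointly smooth up to the real axis. This follows by localizing in $u$, because the density $F\circ u_\varphi^{-1}$ of the Cauchy integral is smooth in $(\varphi,u)$.

\medskip\noindent{\it (iii) The level curves of $H$.}
By (\ref{eq:boundary}), no $H(\varphi,\cdot)$ is constant. Put
\begin{equation}
V=-\frac{\partial_\varphi H}{\partial_wH},\qquad \mathcal{D}=\partial_\varphi+V\partial_w ,
\end{equation}
so that $\mathcal{D}H=0$. The functions $\mathcal{D}^jV$ are meromorphic in $w$. They are smooth up to the axis near each point $u_\varphi(v)$ with $f(v)\ne0$, since $\partial_wH\neq0$ there. Differentiating (\ref{eq:boundary}) in $\varphi$ shows that at these points
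\begin{equation}\label{eq:DV}
\mathcal{D}^jV\big(\varphi,u_\varphi(v)\big)=\partial_\varphi^{\,j+1}u_\varphi(v),\qquad j=0,1,2 .
\end{equation}

By (\ref{eq:u}), $\partial_\varphi^3u_\varphi+4\partial_\varphi u_\varphi=0$. Hence $\mathcal{D}^2V+4V$ vanishes on a boundary interval, and by reflection it vanishes identically. Every local solution of $dw/d\varphi=V$ therefore obeys $w'''+4w'=0$. If $\partial_wH(0,w)\ne0$, the solution starting at $w$ is
\begin{equation}
U_\varphi(w)=w+\tfrac12V(0,w)\sin2\varphi+\tfrac14\,\mathcal{D}V(0,w)\,(1-\cos2\varphi).
\end{equation}
We use this formula to define the meromorphic function $U_\varphi$ for all real $\varphi$.

The identity $H(\varphi,U_\varphi(w))=H(0,w)$ holds for small $\varphi$. By analyticity it persists as long as $U_\varphi(w)$ stays in the upper half-plane. If $U_\varphi(w)$ reaches the real axis, then (\ref{eq:boundary}) shows that $H(0,w)$ lies on the curve $F((0,L))$. This curve has zero area, and $H(0,\cdot)$ is an open map. So for a dense set of $w$ the axis is never reached. It follows that ${\rm Im}\,U_\varphi\ge0$ on the upper half-plane. In particular, $U_\varphi$ has no poles there.

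\medskip\noindent{\it (iv) Conclusion.}
The holomorphic function $\partial_wH(0,\cdot)$ is continuous up to the axis and not identically zero. Its boundary zeros have measure zero, so $f\ne0$ almost everywhere. By (\ref{eq:DV}), the boundary values of $U_\varphi$ agree almost everywhere with $u_\varphi\circ u_0^{-1}$. This is an increasing bijection of $\mathbb{R}$; call its zero $x_\varphi$.

Thus $U_\varphi$ is not constant, and ${\rm Im}\,U_\varphi>0$. The bounded harmonic functions $\arg U_\varphi(w)$ and $\arg(w-x_\varphi)$ have the same boundary values almost everywhere, so they coincide. Hence $U_\varphi(w)=a_\varphi(w-x_\varphi)$ with $a_\varphi>0$, and $\dot u_\varphi=a_\varphi\dot u_0$. Since $v^2\dot{\mM}\to\mI$ as $v\to0$, we have $a_\varphi=1$ for all $\varphi$.

By (\ref{eq:Mdot}), it follows that $\mB=b\,\mathbf{O}$ on $(0,L)$, with $b>0$ and $\mathbf{O}$ orthogonal. The matrix $\mathbf{O}^\tp\dot{\mathbf{O}}$ is antisymmetric, and it is also symmetric because $\mB^\tp\mD$ is. So $\mathbf{O}$ is constant, and
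\begin{equation}
\mR=\ddot{\mB}\,\mB^{-1}=(\ddot b/b)\,\mI .
\end{equation}
Therefore $\Psi_0=0$ on $[0,L]$, which proves Lemma \ref{lem:rigid}.

\end{document}
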